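\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sampling Loaded Distributions on Noisy Quantum Hardware to Any
Kullback-Leibler Accuracy with an Optimal Number of Shots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Error suppression has been reported to lower the Kullback-Leibler (KL)
divergence of distributions loaded by a conditional quantum generative
adversarial network by 30--40\%. This study proves that the divergence can be
lowered by any factor when a quasi-probability decomposition of the ideal
circuit is available, and determines the cost. For $K$ outcomes, one-norm
$\gamma$ and negativity $\nu=(\gamma-1)/2$, a sequential acceptance rule returns
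independent bit strings within $\eps$ of the ideal distribution, in both KL
divergence and total variation. It uses at most $\gamma+\gamma\nu K/\eps$ shots
per string on average. The best previous bound is of order
$\gamma\nu K/\eps^{2}$, for total variation only. Storing unused shots lowers the
long-run cost to $\gamma+\gamma\nu/\eps$ per string. Lower bounds show that both
costs are optimal up to absolute constants, even with a single noisy qubit, and
that order $\gamma\nu K/\eps^2$ is unavoidable when the number of shots is fixed
in advance. The results are theoretical, and no hardware runs or simulations are
reported.
\end{abstract}

\maketitle

\section{Introduction}

Loading a probability distribution is the first step of many quantum
algorithms, and hardware noise distorts the distribution that is loaded. In this
report we show how to recover samples of the ideal distribution to any accuracy,
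and we prove that the method uses the fewest shots possible up to a constant
factor.

The starting point is the study of Pham and Vlasic \cite{pham}. They ran the
conditional quantum generative adversarial network (C-QGAN) of Certo et
al.\ \cite{certo} on IBM Kyoto, and found that the Fire Opal error suppression
system reduced the KL divergence from the simulator output by about 30--40\%.
That figure is empirical, and the remaining error does not shrink with more
shots. Error mitigation can trade shots for accuracy, but it was designed for
expectation values \cite{cai}. Liu and Cai \cite{liu} extended it to output
distributions. The best guarantee for sampling that we know of is due to Onishi,
Hahn and Takagi \cite{onishi}, who reach total variation error $\eps$ with
$O(\gamma\nu K/\eps^2)$ shots in the worst case. They leave the tightening of
their bounds as an open direction.

We improve on these works in three ways.
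\begin{enumerate}
\item The cost falls from $1/\eps^2$ to $1/\eps$, and the guarantee holds in KL
divergence (Theorem~\ref{thm:main}). The entropy-dependent form of the bound in
\cite{onishi} is improved as well (Theorem~\ref{thm:entropy}).
\item For a long stream of independent samples, the cost per sample does not
depend on the number of outcomes (Theorem~\ref{thm:queue}).
\item The costs in Theorems~\ref{thm:main} and~\ref{thm:queue} are optimal in all
parameters simultaneously (Theorem~\ref{thm:lower}).
\end{enumerate}
Unlike the experiment in \cite{pham}, and like \cite{liu,onishi}, our method
needs a decomposition of the ideal circuit into runnable ones. The effect of an
inaccurate decomposition is bounded in Proposition~\ref{prop:model}.

\section{Overview of Error Mitigation Methods for Sampling}

The earlier work that bears on this problem falls into five classes:
\begin{enumerate}
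\item error suppression;
\item quasi-probability methods;
\item sampling from estimated probabilities;
\item Bernoulli factories; and
\item lower bounds.
\end{enumerate}
We describe what each provides and what it leaves open.

\paragraph{Error suppression:} Better compilation, dynamical decoupling and
pulse calibration reduce the noise in each shot \cite{mundada,pham}. They need
little or no sampling overhead. However, they offer no parameter that sends the
error to zero.

\paragraph{Quasi-probability methods:} Probabilistic error cancellation (PEC)
\cite{temme,endo,berg} writes the ideal distribution as
\begin{equation}\label{eq:qpd}
p=(1+\nu)\,p^{+}-\nu\,p^{-},\qquad \gamma=1+2\nu ,
\end{equation}
where $p^{\pm}$ are output distributions of randomized circuits that the
hardware can run. Linear zero noise extrapolation and the inversion of readout
errors have the same form, exactly or approximately \cite{cai}. These methods
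remove bias from averages. However, they produce strings with signs attached,
which are not samples of $p$.

\paragraph{Sampling from estimated probabilities:} Liu and Cai \cite{liu} add
and subtract signed shots in a histogram and bound its squared error. Onishi et
al.\ \cite{onishi} first estimate acceptance ratios and then apply rejection
sampling. Put $R_-=\sum_x\sqrt{p^-(x)}$, so that $\log_2R_-^2$ is the R\'enyi
entropy of order $1/2$ of $p^-$ and $R_-^2\le K$. Their main theorem gives total
variation error $\eps$, with probability $1-\delta_1$ over a first stage of
\begin{equation}\label{eq:oht}
8\gamma\nu\Big(\frac{1+\eps}{\eps}\Big)^{2}\big(R_-+\delta_1^{-1/2}\big)^2
\end{equation}
shots, followed by a short rejection stage. The estimate can be reused. However,
the cost is quadratic in $1/\eps$, and a total variation bound does not control
the KL divergence.

\paragraph{Bernoulli factories:} These algorithms turn a coin of unknown bias
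into a coin whose bias is a given function of it \cite{keane}. Huber
\cite{huber1} showed that multiplying one bias by a constant, when the product is
at most $1-\eps$, takes $\Theta(1/\eps)$ flips on average. He also used the
gambler's ruin walk for this purpose \cite{huber2}. Our acceptance rule is that
classical walk, and its absorption probability and duration in
Lemma~\ref{lem:walk} are known (compare Lemmas~4 and~5 of \cite{huber2}). What we
add is its use as a sampler for an unknown signed distribution on many outcomes,
the two refinements in Sec.~\ref{sec:method}, and the matching lower bounds.

\paragraph{Lower bounds:} Takagi et al.\ \cite{takagi} and Quek et
al.\ \cite{quek} show that the cost of mitigation can grow exponentially with the
depth or size of the circuit, and \cite{quek} also treats sampling. These results
cover broad classes of protocols. However, they do not determine the cost of
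sampling as a function of $K$, $\gamma$ and $\eps$.

\section{Methodology}\label{sec:method}

\paragraph{Signed shots:} Let $p$ be the ideal distribution on $K$ strings, and
assume Eq.~\eqref{eq:qpd} with $\nu>0$. One \emph{shot} returns a string from
$p^+$ with sign $+$, with probability $(1+\nu)/\gamma$. Otherwise it returns a
string from $p^-$ with sign $-$. Shots are independent. Let $a(x)$ and $b(x)$ be
the probabilities of seeing $(x,+)$ and $(x,-)$, and let $m=a+b$. Then
\begin{equation}\label{eq:ab}
p(x)=\gamma\,[a(x)-b(x)],\qquad \gamma\sum_x b(x)=\nu .
\end{equation}
The sampler knows $\gamma$, but not $a$, $b$ or $p$. For the circuits in
\cite{pham}, $x$ consists of two condition bits and five generator bits, so
$K=128$.

\paragraph{Measures of error:} We write $D(P\|Q)=\sum P\ln(P/Q)$,
$\TV(P,Q)=\frac12\sum|P-Q|$ and $H^2(P,Q)=\frac12\sum(\sqrt P-\sqrt Q)^2$. We use
the standard inequalities $H^2\le\TV$ and $2H^2\le D$, and the fact that no
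processing of the data increases these quantities \cite{tsybakov}. Errors refer
to the law of the output, averaged over all shots and all internal randomness.
The number of shots used is $N$.

\paragraph{The tally sampler:} Fix an integer level $L\ge1$. A \emph{trial}
consists of the following steps.
\begin{enumerate}
\item Take one shot. If its sign is $-$, reject. Otherwise call its string $x$
the candidate, and set a tally to $1$.
\item While the tally is strictly between $0$ and $L$, take another shot. Add $1$
if it is $(x,+)$, subtract $1$ if it is $(x,-)$, and ignore it otherwise.
\item Accept if the tally is $L$, and reject if it is $0$.
\end{enumerate}
Trials are repeated until one accepts, and its candidate is the output. We write
$\tilde p$ for the law of the output and $\alpha$ for the probability that a
trial accepts. No probability is ever estimated. A string produced only by noise
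carries both signs equally often, so its tally usually returns to $0$ quickly.

\paragraph{Level set by waiting:} Rare strings are expensive to examine and
contribute little error, so they should get a lower level. Fix a real number
$T>0$. After step 1, take up to $\lfloor T\rfloor$ extra shots, stopping when $x$
reappears with either sign. If it reappears at the $G$th extra shot, set
$L=\lceil\sqrt{T/G}\,\rceil$. If it does not, set $L=1$. Discard these shots and
continue with step 2.

\paragraph{Queues:} With a fixed level, the shots ignored in step 2 can be saved.
Keep a first-in first-out queue for each string, and put the sign of every shot
taken in step 2 into the queue of its string. A trial with candidate $x$ removes
its signs from queue $x$, and takes new shots only while that queue is empty.
Step 1 always uses a new shot.

\section{Results and Discussions}

\subsection{Accuracy and cost}

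We first analyze one trial. Write $z_+=\max(z,0)$. The lemma does not assume
$a\ge b$.

\begin{lemma}\label{lem:walk}
Let $x$ be a candidate, with $a=a(x)>0$, $b=b(x)$ and $r=b/a$. Let $h$ be the
probability that it is accepted and $\ell$ the expected number of shots in step
2. Then $h=1/\Phi$, where $\Phi=\sum_{j=0}^{L-1}r^j$, and
\begin{align}
0\le ah-(a-b)_+&\le b/L,\label{eq:acc}\\
a\ell&\le L-1.\label{eq:dur}
\end{align}
\end{lemma}

\begin{proof}
Each shot raises the tally with probability $a$ and lowers it with probability
$b$. The probability $h_i$ of acceptance from tally $i$ satisfies
$a(h_{i+1}-h_i)=b(h_i-h_{i-1})$, with $h_0=0$ and $h_L=1$. Hence
$h_i=\sum_{j<i}r^j/\Phi$ and $h=h_1=1/\Phi$.

If $r\le1$, then $(1-r)\Phi=1-r^L$ gives $ah-(a-b)=ar^L/\Phi$. This is at most
$ar/L=b/L$, because $\Phi\ge Lr^{L-1}$. If $r>1$, then $\Phi\ge L$, so
$ah\le a/L\le b/L$. This proves Eq.~\eqref{eq:acc}.

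The absorption time has finite mean, so Wald's identity \cite{wald} gives
$Lh-1=(a-b)\ell$. For $r\ne1$ it follows that
\[
a\ell=\frac{L-\Phi}{(1-r)\Phi}
=\frac1\Phi\sum_{j=0}^{L-1}(L-1-j)r^j\le L-1 .
\]
For $r=1$, the squared tally increases by $2a$ per shot on average. Optional
stopping gives $L^2h-1=2a\ell$, so $a\ell=(L-1)/2$.
\end{proof}

\begin{theorem}\label{thm:main}
The tally sampler with level $L$ satisfies
\begin{equation}\label{eq:form}
\tilde p=\frac{p+\xi}{1+\delta},\qquad \xi\ge0,\qquad
\delta=\sum_x\xi(x)\le\frac{\nu}{L},
\end{equation}
and $\alpha=(1+\delta)/\gamma$. Consequently
\begin{gather}
D(p\|\tilde p)\le\ln(1+\delta),\qquad \TV(p,\tilde p)\le\delta,
\label{eq:err}\\
\E N\le\gamma\,[1+K(L-1)].\label{eq:cost}
\end{gather}
With $L=\lceil M\nu/\eps\rceil$, the joint law of $M$ outputs is within $\eps$ of
$p^{\otimes M}$ in both KL divergence and total variation, and the total cost is
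\begin{equation}\label{eq:costM}
\E N\le\gamma M+\gamma\nu KM^2/\eps .
\end{equation}
\end{theorem}

\begin{proof}
A trial accepts $x$ with probability $a(x)h(x)$, taken to be $0$ if $a(x)=0$. By
Eqs.~\eqref{eq:ab} and \eqref{eq:acc}, $\gamma ah=p+\xi$ with
$0\le\xi\le\gamma b/L$. Summing over $x$ gives $\gamma\alpha=1+\delta$ and
$\delta\le\nu/L$. Trials are independent and identically distributed (i.i.d.),
so $\tilde p=ah/\alpha$, which is Eq.~\eqref{eq:form}. In particular
$\tilde p\ge p/(1+\delta)$ pointwise, and Eq.~\eqref{eq:err} follows.

By Eq.~\eqref{eq:dur}, a trial uses $1+\sum_xa(x)\ell(x)\le1+K(L-1)$ shots on
average. The expected number of trials is $1/\alpha\le\gamma$. Wald's identity
gives Eq.~\eqref{eq:cost}.

Separate runs are independent, so both errors of $M$ outputs are at most
$M\nu/L\le\eps$. Finally, $L-1<M\nu/\eps$ gives Eq.~\eqref{eq:costM}.
\end{proof}

The theorem has four consequences for distribution loading.

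\paragraph{Any percentage of improvement:} Suppose a run without mitigation has
divergence $D_0>0$, and let $0<\lambda<1$. Any level $L\ge\nu/(\lambda D_0)$
gives $D(p\|\tilde p)\le\lambda D_0$. The improvement in \cite{pham} corresponds
to $\lambda$ between $0.6$ and $0.7$.

\paragraph{Each time step separately:} Write $x=(c,v)$, where $c$ is the
condition and $v$ the generated value. By Eq.~\eqref{eq:form},
$\tilde p(v|c)\ge p(c,v)/[p(c)+\delta]$. Hence
\[
D\big(p(\cdot|c)\,\|\,\tilde p(\cdot|c)\big)\le\ln\big(1+\delta/p(c)\big).
\]
For four equally likely time steps, each divergence is at most $4\nu/L$.

\paragraph{No simulator is needed:} Since $1+\delta=\gamma\alpha$, we have
$D(p\|\tilde p)\le\ln(\gamma\alpha)$. If Eq.~\eqref{eq:qpd} is exact, the
observable acceptance rate therefore bounds the divergence.

\paragraph{Full support:} If $p>0$ everywhere, then $\rho=\max_xb(x)/a(x)<1$, and
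$\gamma ah=p/(1-r^L)$ lies between $p$ and $p/(1-\rho^L)$. So $\tilde p/p$ lies
between $1-\rho^L$ and its reciprocal. Both $D(p\|\tilde p)$ and
$D(\tilde p\|p)$ are then at most $-\ln(1-\rho^L)$. For a fixed loader of this
kind, the error falls exponentially in $L$ while the cost bound grows linearly.

\subsection{Concentrated distributions and long runs}

The factor $K$ can be replaced by entropies. Let $R=\sum_x\sqrt{m(x)}$ and
$B=\gamma\sum_xb(x)/\sqrt{m(x)}$, with sums over $m(x)>0$. Since $m\ge2b$ and
$b=\nu p^-/\gamma$,
\begin{equation}\label{eq:B}
B\le\sqrt{\gamma\nu/2}\;R_- .
\end{equation}

\begin{theorem}\label{thm:entropy}
When the level is set by waiting, Eq.~\eqref{eq:err} holds with
$\delta\le B/\sqrt T$, and
\[
\E N\le\gamma+\min\{3\gamma R\sqrt T,\ 15\,T\}.
\]
In particular, $T=\gamma\nu R_-^2/(2\eps^2)$ gives KL divergence and total
variation at most $\eps$, with
\begin{equation}\label{eq:ent}
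\E N\le\gamma+\min\Big\{\frac{3\gamma\sqrt{\gamma\nu/2}\,RR_-}{\eps},\
\frac{15\gamma\nu R_-^2}{2\eps^2}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a candidate $x$ and drop it from the notation. Let $G$ be the waiting time
without the cutoff, which is geometric with mean $1/m$. In both cases of the rule
we have $L=\lceil\sqrt{T/G}\,\rceil$, and $L$ is independent of the shots in step
2. Let $\bar h$ be the acceptance probability averaged over $L$. By
Eq.~\eqref{eq:acc} and Jensen's inequality, $\gamma a\bar h=p+\xi$ with
\[
0\le\xi\le\gamma b\,\E[1/L]\le\gamma b\,\E\sqrt{G/T}\le\gamma b/\sqrt{mT}.
\]
Thus $\delta\le B/\sqrt T$. As before, Eq.~\eqref{eq:err} holds and
$\alpha\ge1/\gamma$.

For the cost, put $u=\min\{Tm,\sqrt{Tm}\}$. Since $\Pr(G\le s)\le ms$ for all
$s\geq0$, the variable $G$ stochastically dominates $U/m$, where $U$ is uniform
on $[0,1]$. Also $L-1\le\sqrt{T/G}\;\mathbf 1\{G<T\}$, and the right side is
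nonincreasing in $G$. Therefore
\[
\E[L-1]\le\int_0^{\min\{1,Tm\}}\sqrt{Tm/s}\;ds=2u .
\]
The wait costs at most $\min\{T,1/m\}\le u/m$ shots on average. By
Eq.~\eqref{eq:dur}, the expected number $C$ of shots after step 1 satisfies
$C\le u/m+2u/a$. Wald's identity gives
\[
\E N=\frac1\alpha+\frac1\alpha\sum_xa(x)C(x).
\]
Since $a\le m$, we have $aC\le3u\le3\sqrt{Tm}$, which gives the first bound.

For the second bound, $a\ge m/2$ gives $C\le5u/m$. Moreover $r\le1$, so
$\bar h\ge\E[1/L]\ge1/(1+2u)$. Both $u$ and $u^2$ are at most $Tm$, so
\[
C/\bar h\le5u(1+2u)/m\le15\,T .
\]
Hence $\sum_xaC\le15\,T\sum_xa\bar h=15\,T\alpha$. Equation~\eqref{eq:ent}
follows from Eq.~\eqref{eq:B}.
\end{proof}

The second entry in Eq.~\eqref{eq:ent} is always smaller than
Eq.~\eqref{eq:oht}, and the first is linear in $1/\eps$. To choose $T$ one needs
only an upper bound on $R_-$, which then replaces $R_-$ in Eq.~\eqref{eq:ent}.
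The same knowledge is needed to use Eq.~\eqref{eq:oht}.

\begin{theorem}\label{thm:queue}
With queues and level $L$, the outputs are exactly i.i.d.\ with the law
$\tilde p$ of Theorem~\ref{thm:main}. The number $N_M$ of shots used for $M$
outputs satisfies
\[
\limsup_{M\to\infty}\ \E N_M/M\le\gamma L .
\]
For $L=\lceil\nu/\eps\rceil$ this is at most $\gamma+\gamma\nu/\eps$.
\end{theorem}

\begin{proof}
Regard the shots of steps 1 and 2 as two independent streams. The second stream
can be generated as follows. Draw i.i.d.\ strings from $m$. Independently, for
each $x$ with $m(x)>0$, draw a list of i.i.d.\ signs that equal $+$ with
probability $a(x)/m(x)$. Give the $j$th occurrence of $x$ the $j$th sign on its
list.

The trials depend only on the first stream and the sign lists. Each list is read
in order, and no sign is read twice. So the trials are i.i.d., and their outcomes
have the same law as without queues. This proves the first claim.

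Let $V_{x,i}$ be the number of signs read from list $x$ while producing output
$i$. These are i.i.d.\ in $i$. A trial with candidate $x$ reads $m(x)\ell(x)$
signs on average, so $\E V_{x,i}=a(x)m(x)\ell(x)/\alpha$. Let $G_{x,j}$ be the
successive waiting times for $x$ in the second stream. They are i.i.d.\ in $j$
with mean $1/m(x)$, and they are independent of the $V_{x,i}$. The number of
shots taken from the second stream is $\max_xW_x$, where
\[
W_x=\sum_{j=1}^{V_{x,1}+\dots+V_{x,M}}G_{x,j}.
\]
Each $W_x$ is a sum of $M$ i.i.d.\ blocks with mean
$a(x)\ell(x)/\alpha\le\gamma(L-1)$. By the law of large numbers, $W_x/M$
converges to this mean in $L^1$. There are finitely many $x$, so
$\limsup\E\max_xW_x/M\le\gamma(L-1)$. The first stream contributes
$M/\alpha\le\gamma M$ shots on average.
\end{proof}

\subsection{Inaccurate noise models}

In practice $g=\gamma(a-b)$ sums to one but differs from $p$, and it may have
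negative entries. Let $\bar g=g_+/\sum_xg_+(x)$. This is the clipped and
normalized histogram that the same mitigation method would give with infinitely
many shots.

\begin{proposition}\label{prop:model}
In this setting Eq.~\eqref{eq:cost} still holds, and
\begin{align*}
D(p\|\tilde p)&\le D(p\|\bar g)+\nu/L,\\
\TV(p,\tilde p)&\le\tfrac12\|g-p\|_1+\nu/L .
\end{align*}
\end{proposition}

\begin{proof}
Write $\sum g_+=1+n$ with $n\ge0$, and $\beta=\frac12\|g-p\|_1$.
Lemma~\ref{lem:walk} gives $\gamma ah=g_++\xi$, with $\xi\ge0$ and
$\delta=\sum\xi\le\nu/L$. So $\alpha\ge1/\gamma$, and the proof of
Eq.~\eqref{eq:cost} is unchanged. Also
$\tilde p\ge g_+/(1+n+\delta)\ge\bar g/(1+\delta)$, which gives the KL bound.
Finally, $\sum\min(p,g_+)=\sum\min(p,g)+n=1-\beta+n$. Therefore
\[
1-\TV(p,\tilde p)=\sum\min(p,\tilde p)\ge\frac{1-\beta+n}{1+n+\delta}
\ge1-\beta-\delta .\qedhere
\]
\end{proof}

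\subsection{Optimality}

The lower bounds hold for a very simple noise model. Let $K=2k$, and write
$x=(y,z)$ with $y\in\{1,\dots,k\}$ and $z\in\{0,1\}$. The only error is a flip of
$z$ with known probability $f\in(0,1/2)$. Raw strings then have the law
\[
q(y,z)=(1-f)\,p(y,z)+f\,p(y,1-z).
\]
Equation~\eqref{eq:qpd} holds with $p^+(y,z)=q(y,z)$, $p^-(y,z)=q(y,1-z)$ and
\[
\gamma=1/(1-2f),\qquad \nu=f\gamma .
\]
Every $\gamma>1$ arises in this way.

A \emph{procedure} reads i.i.d.\ raw strings, may use private randomness and
unlimited computation, stops almost surely after $N$ shots, and returns $M$
strings. It has no other information about $p$. One raw string can be turned into
a sample of $p^+$ or of $p^-$. So this class includes our samplers and those of
\cite{liu,onishi} applied to this decomposition.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/27000$.

(i) Suppose $\eps\le M\nu/1800$, and suppose that for every $p$ the joint law of
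the outputs is within $\eps$ of $p^{\otimes M}$ in $H^2$. Then for some $p$,
\begin{equation}\label{eq:tail}
\Pr(N>\tau)\ge50\,\eps,\qquad \tau=\frac{\gamma\nu KM^2}{2(1800\,\eps)^2}.
\end{equation}
In particular, $\E N\ge\gamma\nu KM^2/(129600\,\eps)$.

(ii) Suppose $\eps\le\nu/1800$, and suppose that for every $p$ the outputs are
i.i.d.\ with a law $\tilde p$ satisfying $H^2(p,\tilde p)\le\eps$. Then for some
$p$, $\E N\ge\gamma\nu M/(3600\,\eps)$.
\end{theorem}

The hypothesis on $H^2$ follows from error $\eps$ in total variation, or in
either direction of the KL divergence.

The proof of (i) averages over a product family, as in Assouad's method
\cite{tsybakov}. A comparison of two values per coordinate is not enough for our
purpose, because a sampler may select the coordinate whose data look most
extreme. We use three values in geometric progression, which gives an inequality
that holds for every event, however rare.

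\begin{proof}[Proof of (i)]
\emph{Step 1: the family.} Put $t=1800\,\eps\le1/15$ and $\eta=t/(M\nu)\le1$.
Then $\tau=k/(f\eta^2)$ and $f\eta\le\nu\eta\le t$. For $\theta\in\{0,1,2\}^k$
define
\[
q_\theta(y,0)=\frac{1-f}{Z_\theta},\qquad
q_\theta(y,1)=\frac{f(1+\eta)^{\theta_y}}{Z_\theta}.
\]
With $d_y=(1+\eta)^{\theta_y}-1\in[0,3\eta]$, the normalization is
$Z_\theta=k+f\sum_yd_y\in[k,6k/5]$. Inverting the bit flip gives
\begin{equation}\label{eq:ptheta}
p_\theta(y,1)=\frac{\nu(1-f)d_y}{Z_\theta},\qquad
p_\theta(y,0)=\frac{1-\nu fd_y}{Z_\theta}.
\end{equation}
These numbers sum to one. They are nonnegative because $\nu fd_y\le3t<1$. So each
$p_\theta$ is a valid ideal distribution.

\emph{Step 2: what an accurate procedure must output.} Given $M$ strings, let $Y$
be the label $y$ of the first one with $z=1$. Leave $Y$ undefined if there is
none. Let $s=\sum_yp_\theta(y,1)\le3t/M$. Under $p_\theta^{\otimes M}$,
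\[
\Pr(Y=y)=p_\theta(y,1)\sum_{i=0}^{M-1}(1-s)^i .
\]
The sum lies between $M(1-Ms)\ge4M/5$ and $M$. By Eq.~\eqref{eq:ptheta},
$\Pr(Y=y)$ is $0$ if $\theta_y=0$, at least $t/(3k)$ if $\theta_y=1$, and at most
$3t/k$ if $\theta_y=2$.

Now draw $\theta$ uniformly. Let $u_j$ be the probability that $Y$ is defined and
$\theta_Y=j$ for ideal samples. Let $v_j$ be the same probability for the outputs
of the procedure. Then $u_0=0$, $u_1\ge t/9$ and $u_2\le t$. The two joint laws
of $\theta$ and the $M$ strings are within $\eps$ in $H^2$. Hence
$|\sqrt{u_j}-\sqrt{v_j}|\le\sqrt{2\eps}=\sqrt t/30$, and
\begin{equation}\label{eq:v}
v_0\le\frac{t}{900},\qquad v_1\ge\frac{9t}{100},\qquad
v_2\le\Big(\frac{31}{30}\Big)^2t .
\end{equation}

\emph{Step 3: what a short run can output.} Fix $y$ and all coordinates of
$\theta$ other than $\theta_y$. Write $q_j$, $Z_j$ and $P_j$ for the raw law, its
normalization and the law of the whole run when $\theta_y=j$. For every string
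$x$,
\[
q_1(x)^2=\kappa\,q_0(x)\,q_2(x),\qquad \kappa=Z_0Z_2/Z_1^2 .
\]
We have $Z_j=Z_*+f(1+\eta)^j$ for some $Z_*\in(0,Z_1)$, so
$Z_0Z_2-Z_1^2=Z_*f\eta^2$. Thus $\kappa\le1+f\eta^2/k=1+1/\tau$.

Let $A_y$ be the event that $N\le\tau$ and $Y=y$. Given the first
$n=\lfloor\tau\rfloor$ raw strings $\omega$, its probability $\varphi(\omega)$
does not depend on $\theta$. The Cauchy-Schwarz inequality gives
\begin{align*}
P_1(A_y)&=\kappa^{n/2}\sum_\omega\varphi(\omega)
\sqrt{q_0^{\otimes n}(\omega)\,q_2^{\otimes n}(\omega)}\\
&\le\sqrt{e\,P_0(A_y)\,P_2(A_y)} .
\end{align*}
Multiply by $\Pr(\theta_y=j)=1/3$, average over the other coordinates, and sum
over $y$. A second use of Cauchy-Schwarz, followed by Eq.~\eqref{eq:v}, gives
\[
\Pr(N\le\tau,\ \theta_Y=1)\le\sqrt{e\,v_0v_2}\le\frac{31\sqrt e}{900}\,t
<0.057\,t .
\]

\emph{Step 4: conclusion.} It follows that
$\Pr(N>\tau)\ge v_1-0.057\,t\ge0.033\,t>50\,\eps$ on average over $\theta$. Some
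$\theta$ attains at least the average, and for it $\E N\ge50\,\eps\tau$.
\end{proof}

\begin{proof}[Proof of (ii)]
Use the same family with $t=1800\,\eps$ and $\eta=t/\nu\le1$. Let the subscripts
$0$ and $1$ now denote $\theta=(0,\dots,0)$ and $\theta=(1,\dots,1)$. Then
\[
D(q_0\|q_1)=\ln(1+f\eta)-f\ln(1+\eta)\le f\eta^2/2 .
\]
The event $z=1$ has probability $0$ under $p_0$, and probability
$t(1-f)/(1+f\eta)\ge t/3$ under $p_1$. The square root of each probability
changes by at most $\sqrt t/30$ on passing from $p_j$ to $\tilde p_j$. Hence
\[
D(\tilde p_0\|\tilde p_1)\ge2H^2(\tilde p_0,\tilde p_1)
\ge\Big(\frac1{\sqrt3}-\frac1{15}\Big)^2t\ge\frac t4 .
\]
We may assume $\E_0N<\infty$. By Wald's identity, the KL divergence between the
laws of the two stopped runs is $D(q_0\|q_1)\,\E_0N$. It is at least the
divergence $M\,D(\tilde p_0\|\tilde p_1)$ between their outputs. So
$\E_0N\ge Mt/(2f\eta^2)=\gamma\nu M/(2t)$.
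\end{proof}

Table~\ref{tab:sum} collects the resulting orders. In the stated range of $\eps$,
the additive terms $\gamma M$ and $\gamma$ in Theorems~\ref{thm:main}
and~\ref{thm:queue} are dominated by the other terms. For a fixed budget,
Eq.~\eqref{eq:tail} shows that the budget must exceed $\tau$. Conversely, run the
tally sampler with error $\eps/2$, and abort with an arbitrary output after
$2/\eps$ times the bound on its mean cost. By Markov's inequality, this adds at
most $\eps/2$ to the total variation.

\begin{table}[t]
\caption{\label{tab:sum}Optimal number of shots, in the worst case over signed
sources with given even $K$ and given $\gamma$, for $\eps$ in the ranges of
Theorem~\ref{thm:lower}.}
\begin{ruledtabular}
\begin{tabular}{lll}
Requirement & Cost measure & Shots\\
\hline
Joint KL or TV $\le\eps$ & Mean & $\Theta(\gamma\nu KM^2/\eps)$\\
Joint TV $\le\eps$ & Fixed budget & $\Theta(\gamma\nu KM^2/\eps^2)$\\
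I.i.d., each KL $\le\eps$ & Long-run mean & $\Theta(\gamma\nu/\eps)$ per output\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Discussion}

Equation~\eqref{eq:tail} explains the gain over earlier methods. On some inputs,
every accurate sampler must occasionally take of order $1/\eps^2$ shots. A method
that begins by estimating probabilities pays this price every time. The tally
sampler needs such a long run only rarely.

For a sense of scale, take $K=128$ as in \cite{pham}, a hypothetical $\gamma=2$,
and $\eps=0.01$, so that $L=50$. One sample costs at most $12{,}546$ shots on
average, and the long-run cost is at most $100$ shots per sample. For a nearly
uniform $p^-$, Eq.~\eqref{eq:oht} exceeds $10^7$. These numbers are values of
upper bounds and are not measurements. The numerical performance reported in
\cite{onishi} is better than their bound.

The results have several limits. The factor $\gamma$ typically grows
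exponentially with the number of noisy gates. Error suppression therefore remains
valuable, since lowering the noise lowers $\gamma\nu$. The outputs are classical
strings, so the method does not supply a coherent state for amplitude estimation.
If only a histogram is wanted, or many samples that need not be independent, it
can be cheaper to estimate the distribution once and reuse it. The lower bounds
treat the circuit as a black box and do not apply to methods that exploit its
classical description. Their constants have not been optimized.

In conclusion, given an accurate quasi-probability decomposition, the KL
divergence of a loaded distribution can be reduced by any factor. The expected
cost of error $\eps$ is $\Theta(\gamma\nu K/\eps)$ shots for one sample and
$\Theta(\gamma\nu/\eps)$ shots per sample in the long run, and neither order can
be improved.

\begin{thebibliography}{99}
\bibitem{pham} A. Pham and A. Vlasic, Investigate the performance of distribution
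loading with conditional quantum generative adversarial network algorithm on
quantum hardware with error suppression, arXiv:2406.09341 (2024).
\bibitem{certo} S. Certo et al., Conditional generative models for learning
stochastic processes, Quantum Mach. Intell. (2023).
\bibitem{cai} Z. Cai et al., Quantum error mitigation, Rev. Mod. Phys.
\textbf{95}, 045005 (2023).
\bibitem{liu} K. Liu and Z. Cai, Quantum error mitigation for sampling
algorithms, arXiv:2502.11285 (2025).
\bibitem{onishi} S. Onishi, O. Hahn, and R. Takagi, Weak distillation of quantum
resources, arXiv:2603.25358 (2026).
\bibitem{mundada} P. S. Mundada et al., Experimental benchmarking of an automated
deterministic error-suppression workflow for quantum algorithms, Phys. Rev.
Applied \textbf{20}, 024034 (2023).
\bibitem{temme} K. Temme, S. Bravyi, and J. M. Gambetta, Error mitigation for
short-depth quantum circuits, Phys. Rev. Lett. \textbf{119}, 180509 (2017).
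\bibitem{endo} S. Endo, S. C. Benjamin, and Y. Li, Practical quantum error
mitigation for near-future applications, Phys. Rev. X \textbf{8}, 031027 (2018).
\bibitem{berg} E. van den Berg, Z. K. Minev, A. Kandala, and K. Temme,
Probabilistic error cancellation with sparse Pauli-Lindblad models on noisy
quantum processors, Nat. Phys. \textbf{19}, 1116 (2023).
\bibitem{keane} M. S. Keane and G. L. O'Brien, A Bernoulli factory, ACM Trans.
Model. Comput. Simul. \textbf{4}, 213 (1994).
\bibitem{huber1} M. Huber, Nearly optimal Bernoulli factories for linear
functions, arXiv:1308.1562 (2013).
\bibitem{huber2} M. Huber, Optimal linear Bernoulli factories for small mean
problems, arXiv:1507.00843 (2015).
\bibitem{takagi} R. Takagi, H. Tajima, and M. Gu, Universal sampling lower bounds
for quantum error mitigation, arXiv:2208.09178 (2022).
\bibitem{quek} Y. Quek, D. Stilck Fran\c{c}a, S. Khatri, J. J. Meyer, and
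J. Eisert, Exponentially tighter bounds on limitations of quantum error
mitigation, arXiv:2210.11505 (2022).
\bibitem{tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric
Estimation} (Springer, 2009), Chap.~2.
\bibitem{wald} A. Wald, \emph{Sequential Analysis} (Wiley, 1947).
\end{thebibliography}

\end{document}
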